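\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cG{\mathcal G}
\newcommand\cK{\mathcal K}
\newcommand\cT{\mathcal T}
\newcommand\cU{\mathcal U}
\newcommand\cV{\mathcal V}
\newcommand\cW{\mathcal W}
\newcommand\kk{\Bbbk}
\newcommand\FF{\mathbb F}
\newcommand\one{\mathbf 1}
\newcommand\ot{\otimes}
\newcommand\eps{\varepsilon}
\newcommand\vfi{\varphi}
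\newcommand\ab{^{\mathrm{ab}}}
\newcommand\iv[1]{\llbracket #1\rrbracket}
\newcommand\an[1]{\langle #1\rangle}
\newcommand\uRep{\underline{\smash{\operatorname{Rep}}}}
\newcommand\GL{\mathrm{GL}}
\newcommand\Aff{\mathrm{Aff}}
\newcommand\pt{\mathrm{pt}}
\DeclareMathOperator{\Ab}{Ab}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Comod}{Comod}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\triv}{triv}

\title[Abelian envelopes of all group-theoretical subcategories]{Abelian envelopes of all group-theoretical subcategories of Knop's interpolation categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Flake and Mader constructed abelian envelopes for group-theoretical subcategories of Knop's tensor envelopes, assuming characteristic zero, the existence of rank objects, and a global splitting object. We replace these assumptions by a necessary and sufficient one: over any field, a group-theoretical subcategory has an abelian envelope if and only if the ambient category has one. The envelope consists of the comodules over the group algebra of a presheaf of groups generated by involutions, and these presheaves classify the subcategories. All local abelian envelopes are described in the same way. As applications, we treat the linear and affine groups over $\FF_2$ and arbitrary finite $G$-sets, where we show that rank objects need not exist. We also show that the theorem fails without closure under subrelations.
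\end{abstract}

\maketitle

\section{Introduction}

Many tensor categories of superexponential growth are first met in a non-abelian form. One takes diagrams or relations as bases of the morphism spaces, deforms their composition by a parameter, and adds direct sums and summands. Deligne's categories $\uRep(S_t)$ \cite{Del07} arise in this way, and so do \emph{Knop's tensor envelopes} $\cT(\cA,\delta)$ \cite{Kno07}, which are attached to a regular category $\cA$ with a degree function $\delta$.

To do representation theory with such a pseudo-tensor category, one wants a universal tensor category containing it, its \emph{abelian envelope}. This need not exist. By work of Coulembier \cite{Cou23}, faithful monoidal functors to tensor categories are in general classified by a family of \emph{local abelian envelopes}, and this family can be empty or infinite; see \cite{FLP26b,GHS26} for recent examples. Existence is known for $\uRep(S_t)$ in characteristic $0$ \cite{CO14} and for many categories built from oligomorphic groups \cite{HS22}. Flake, Laugwitz and Posur \cite{FLP26a} showed how to transport envelopes along monoidal adjunctions, a method used further in \cite{FHH26,FLP26b}.

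Flake and Mader \cite{FM26} applied this method to the \emph{group-theoretical} subcategories $\cC$ of the category of relations $\Rel(\cA)$, whose main defining property is closure under subrelations. Each of them spans a non-full subcategory $\iota\colon\cC_\delta\to\cT:=\cT(\cA,\delta)$. Their main result \cite[Theorem~2]{FM26} has three hypotheses: the characteristic is $0$, every injection in $\cA$ has a so-called $\cC$-rank object, and $\cT$ has a global splitting object that comes from $\cC_\delta$. The conclusion is that $\cC_\delta$ has an abelian envelope, given by the comodules over a Hopf algebra in $\Ind(\cT\ab)$. The rank objects serve to construct a right adjoint of $\Ind(\iota)$. Their existence is checked family by family. The check excludes the field $\FF_2$, and for finite $G$-sets it is left as a question \cite[Remark~5.2]{FM26}.

In this paper we prove the result for every group-theoretical subcategory, assuming only that $\cT\ab$ exists. We show that this assumption is necessary, and we compute the Hopf algebra.

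\medskip

To state the results, let $\kk$ be any field and let $\cG$ be the set of atoms of $\cA$, so that the objects of $\cA$ are words in $\cG$. For $Z\in\cA$, let $\Pi(Z)$ be the group freely generated by involutions $s_x$, one for each morphism $x$ from $Z$ to an atom. This is a presheaf of groups on $\cA$. A presheaf is \emph{separated} if it sends surjections to injective maps.

\begin{introtheorem}[Theorem~\ref{t:classification}]\label{i:classification}
The group-theoretical subcategories of $\Rel(\cA)$ correspond bijectively to the separated quotients $\Gamma$ of $\Pi$ in which $s_{\sigma x}=s_x$ for all automorphisms $\sigma$ of atoms.
\end{introtheorem}

For categories of partitions this is due to Raum and Weber \cite{RW14,RW15}. Given an abelian envelope $\cV$ of $\cT$, or a local one, we form the cocommutative Hopf algebra
\[
 \kk[\Gamma]:=\operatorname*{colim}_{X\in\cA,\ \gamma\in\Gamma(X)}[X]\ \in\ \Ind(\cV).
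\]
The following is our main result.

\begin{introtheorem}[Theorem~\ref{t:main}, Corollary~\ref{c:main}]\label{i:main}
Let $\cC$ be any group-theoretical subcategory of $\Rel(\cA)$, with presheaf of groups $\Gamma$, and let $\delta$ be any degree function.
\begin{enumerate}
\item[(a)] $\cC_\delta$ has an abelian envelope if and only if $\cT$ has one. In this case
\[
 \cC_\delta\ab\simeq\Comod_{\cT\ab}(\kk[\Gamma]),
\]
and $\iota$ extends to the forgetful functor.
\item[(b)] $\cC_\delta\ab$ has enough projectives, or the quotient property, if and only if $\cT\ab$ does. Moreover, $\cC_\delta$ is semisimple if and only if $\cT$ is.
\item[(c)] In general, $\cV\mapsto\Comod_\cV(\kk[\Gamma])$ is a bijection from the local abelian envelopes of $\cT$ to those of $\cC_\delta$.
\end{enumerate}
\end{introtheorem}

Part (b) also removes the Barr-exact and Malcev hypotheses from \cite[Theorem~1]{FM26}. We do not try to decide when $\cT$ itself has an envelope.

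The proof uses neither a right adjoint of $\Ind(\iota)$ nor splitting objects. It starts from the monoidal section $\cT\to\cC_\delta$ of $\iota$ found in \cite{FM26}. We observe that the image of this section is a union of blocks, and then apply the following general principle.

\begin{introtheorem}[Theorem~\ref{t:blocks}]\label{i:blocks}
Let $J\colon\cD_0\to\cD$ be a fully faithful linear monoidal functor between pseudo-tensor categories. Assume that its image is a union of blocks and that it has a linear monoidal left inverse. Then $\cD$ has an abelian envelope if and only if $\cD_0$ has one.
\end{introtheorem}

We also settle when the adjoint exists. Call two subobjects \emph{linked} if they are the images of the two legs of a relation in $\cC$. For $S\subseteq X$, put $d(S):=\sum_r\omega(r\to S)$. Here $r$ runs over the relations in $\cC(X,X)$ both of whose legs have image $S$, and $\omega$ is Knop's invariant \eqref{e:omega} of the first leg.

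\begin{introtheorem}[Theorem~\ref{t:adjoint}, Corollary~\ref{c:adjoint}]\label{i:adjoint}
The functor $\Ind(\iota)$ has a right adjoint if and only if every subobject is linked to a subobject $S$ with $d(S)\ne0$. This holds for all $\cC$ if $\kk$ has characteristic $0$, $\cA$ is Barr-exact, and $\delta$ does not take the value $0$.
\end{introtheorem}

Theorem~\ref{i:main} completes the list of examples considered in \cite{FM26}.

\begin{introtheorem}[Corollaries~\ref{c:linear} and~\ref{c:gsets}]
Let $\kk$ be algebraically closed of characteristic $0$. Let $\cA$ be equivalent to the category of finite vector spaces or non-empty finite affine spaces over any finite field, or to the opposite of the category of all finite $G$-sets for a finite group $G$. Then, for every group-theoretical $\cC$ and every $\delta$, the category $\cC_\delta$ has the abelian envelope $\Comod_{\cT\ab}(\kk[\Gamma])$, which has enough projectives.
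\end{introtheorem}

Rank objects do fail to exist in the new cases (Examples~\ref{ex:f2} and~\ref{ex:gsets}), so the question of Flake and Mader has a negative answer. Finally, Theorem~\ref{i:main}(a) becomes false if closure under subrelations is dropped, even when $\cT$ is semisimple (Proposition~\ref{p:sharp}).

\tableofcontents

\section{Background}

The field $\kk$ is arbitrary until Section~\ref{s:linear}. We write $\iv{P}$ for $1$ if the statement $P$ holds, and for $0$ otherwise.

\subsection{Tensor categories}

We follow the conventions of \cite{FM26}. A \emph{pseudo-tensor category} is an essentially small rigid monoidal $\kk$-linear category that is additive, idempotent-complete and hom-finite, with $\End(\one)=\kk$. It is a \emph{tensor category} if it is abelian and its objects have finite length. A \emph{tensor functor} is an exact linear monoidal functor between tensor categories; it is automatically faithful. A tensor category is semisimple if and only if $\one$ is projective, and it has enough projectives if and only if it has a non-zero projective object. See \cite{EGNO,CEOP23} for these facts.

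A \emph{realization} of a pseudo-tensor category $\cD$ is a linear monoidal functor $\Phi\colon\cD\to\cU$ to a tensor category. It has the \emph{quotient property} if every object of $\cU$ is a quotient of some $\Phi(A)$. A fully faithful realization $\cD\to\cV$ is an \emph{abelian envelope} if, for all $\cU$, restriction is an equivalence from tensor functors $\cV\to\cU$ to faithful realizations $\cD\to\cU$. Envelopes need not have the quotient property \cite{FGH26}, and we will not assume it.

\subsection{Abelianizations}

We use the free abelian category of Freyd and Adelman \cite{Fre66,Ade73}. An additive category $\cD$ is a full subcategory of an abelian category $\Ab(\cD)$ with two properties.
\begin{itemize}
\item For every abelian $\cB$, restriction is an equivalence from exact functors $\Ab(\cD)\to\cB$ to additive functors $\cD\to\cB$.
\item Every object of $\Ab(\cD)$ is the image of the canonical map $\ker g\to\coker f$, for some morphisms $X\xrightarrow{f}Y\xrightarrow{g}Z$ in $\cD$, where $gf$ may be non-zero.
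\end{itemize}
By the first property, linear structures extend to $\Ab(\cD)$, and $\Ab(\cD_0\times\cD_1)\simeq\Ab(\cD_0)\times\Ab(\cD_1)$.

For a realization $\Phi\colon\cD\to\cU$, let $\hat\Phi$ be its exact extension, and let $\cK(\Phi)\subseteq\Ab(\cD)$ be the Serre subcategory of objects killed by $\hat\Phi$. Borrowing a term from \cite{GHS26}, we call $\Phi$ an \emph{abelianization} if $\hat\Phi$ induces an equivalence $\Ab(\cD)/\cK(\Phi)\to\cU$. Faithful abelianizations are called \emph{local abelian envelopes}.

The next result is due to Coulembier \cite{Cou23}; the approach through $\Ab(\cD)$ is that of Barbieri-Viale and Kahn \cite{BVK22}. We include a proof adapted to our conventions.

\begin{proposition}\label{p:abelianization}
Let $\cD$ be a pseudo-tensor category.
\begin{enumerate}
\item[(a)] Every realization $\Phi\colon\cD\to\cU$ factors as an abelianization followed by a tensor functor.
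\item[(b)] If $Q\colon\cD\to\cW$ is an abelianization, then restriction is an equivalence from tensor functors $\cW\to\cU$ to realizations $\Phi\colon\cD\to\cU$ with $\cK(\Phi)=\cK(Q)$. In particular, $\cK(Q)$ determines $Q$ up to equivalence. If $\cD$ is symmetric, so are $\cW$ and $Q$.
\item[(c)] $\cD$ has an abelian envelope if and only if it has exactly one local abelian envelope and the functor to it is full. The two then coincide.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\cW=\Ab(\cD)/\cK$ be a Serre quotient. Exact functors on $\cW$ are the same as additive functors on $\cD$ whose exact extension kills $\cK$. Applying this one variable at a time, with functor categories as targets, gives:
\begin{enumerate}
\item[$(*)$] For two functors $\cW^n\to\cB$ that are exact in each variable, every natural transformation between their restrictions to $\cD^n$ extends uniquely.
\end{enumerate}

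(a) Take $\cK=\cK(\Phi)$. Then $\Phi\cong FQ$, where $Q\colon\cD\to\cW$ is the canonical functor and $F\colon\cW\to\cU$ is faithful and exact. For $A\in\cD$, the exact extension of $Q(A\ot-)$ becomes $\Phi(A)\ot\hat\Phi(-)$ after applying $F$. So it kills $\cK$ and defines an exact endofunctor $L_A$ of $\cW$. Extend $A\mapsto L_A$ to an exact functor $\Ab(\cD)\to\Fun(\cW,\cW)$. We have $FL_A\cong\hat\Phi(A)\ot F(-)$ for all $A\in\Ab(\cD)$, since both sides are exact in $A$ and agree on $\cD$. Hence $L$ kills $\cK$ and defines a product on $\cW$ that is exact in both variables. By $(*)$, the associativity and unit constraints of $\cD$ and the monoidal constraint of $\Phi$ extend and remain coherent. Thus $\cW$, $Q$ and $F$ are monoidal.

As the product is exact, the objects with a left dual are closed under kernels and cokernels: evaluation and coevaluation descend, and make $\coker(f^\vee)$ dual to $\ker f$ and $\ker(f^\vee)$ dual to $\coker f$. The same holds for right duals, so $\cW$ is rigid. The finiteness conditions and $\End(\one)=\kk$ hold because $F$ is faithful and exact.

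(b) Tensor functors are faithful and exact, so composing with them does not change $\cK$. Conversely, a realization with $\cK(\Phi)=\cK(Q)$ extends to an exact functor on $\cW$. Monoidal constraints, monoidal transformations and symmetries extend uniquely by $(*)$.

(c) The condition is sufficient by (a) and (b). If $I\colon\cD\to\cV$ is an envelope, then $\cK(\Phi)=\cK(I)$ for all faithful realizations $\Phi$, so there is exactly one local envelope $Q$. Write $I\cong FQ$. Since $I$ is full and $F$ is faithful, $Q$ is full.
\end{proof}

\subsection{Knop's tensor envelopes}\label{ss:knop}

Let $\cA$ be a small subobject-finite regular category in the sense of \cite[\S2]{Kno07}, whose terminal object $\one$ has no proper subobjects. Products and pullbacks of surjections exist, while other fiber products may be empty. A \emph{relation} from $X$ to $Y$ is a subobject $r$ of $X\times Y$; we also write $r=(f,g)$ in terms of its two legs. The composite $s\circ r$ in $\Rel(\cA)$ is the image of $r\times_Ys$. Empty composites are disregarded when we speak of subcategories.

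A \emph{degree function} $\delta$ is a $\kk$-valued function on surjections that is multiplicative, invariant under pullback, and $1$ on isomorphisms. The symmetric pseudo-tensor category $\cT=\cT(\cA,\delta)$ is generated under sums and summands by objects $[X]$ for $X\in\cA$, with $[X]\ot[Y]=[X\times Y]$. The relations form a basis of $\cT([X],[Y])$. They compose by $sr=\delta(r\times_Ys\to s\circ r)\,s\circ r$, which is read as $0$ if the fiber product is empty.

We write $\vfi^T$ for the transpose of a morphism and $[f]$ for the graph of a morphism $f$ of $\cA$. Then $[-]\colon\cA\to\cT$ is a symmetric monoidal functor, and a relation $(f,g)$ equals $[g][f]^T$. We have $[e][e]^T=\delta(e)\id$ for a surjection $e$. For a subobject $i\colon S\to X$ we have $[i]^T[i]=\id$, and we put $\beta_S:=[i][i]^T$.

Let $\mu$ denote the M\"obius function of a poset of subobjects. Knop attaches to a surjection $e\colon X\to Y$ the scalar
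\begin{equation}\label{e:omega}
 \omega(e):=\sum_{S\subseteq X,\ e(S)=Y}\mu(S,X)\,\delta(S\to Y),
\end{equation}
which is multiplicative in $e$. If $\kk$ has characteristic $0$, $\cA$ is Barr-exact and Malcev, and $\omega$ has no zeros, then $\cT$ is semisimple \cite[\S\S6 and~8]{Kno07}.

\subsection{Matrix entries}

It is convenient to read the coordinates of a morphism in the M\"obius basis as matrix entries, as in \cite{Sno24}. For $\vfi=\sum_rc_rr\in\cT([X],[Y])$ and morphisms $x\colon Z\to X$ and $y\colon Z\to Y$, put
\[
 \vfi(x,y):=\sum_{r\supseteq\im(x,y)}c_r .
\]
If $Y=\one$, we omit $y$. For a set $P$ of subobjects of $X$, put $\chi_P:=\sum_{S\in P}\sum_{S'\subseteq S}\mu(S',S)\beta_{S'}$.

\begin{lemma}\label{l:entries}
\begin{enumerate}
\item[(a)] Taking entries identifies $\cT([X],[Y])$ with the functions of $(x,y)$ that depend only on $\im(x,y)$. The morphism $m(r):=\sum_{s\subseteq r}\mu(s,r)s$ has entries $\iv{\im(x,y)=r}$.
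\item[(b)] We have $([g]^T\vfi[f])(x,y)=\vfi(fx,gy)$ and $\vfi^T(y,x)=\vfi(x,y)$. The entries of a tensor product are the products of the entries of the factors.
\item[(c)] We have $(\vfi\chi_P)(x,y)=\iv{\im x\in P}\,\vfi(x,y)$, and similarly for composition on the other side.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is M\"obius inversion. In (b) and (c) we may take $\vfi$ to be a relation $r$, whose entry at $(x,y)$ records whether $(x,y)$ factors through $r$. Now $[g]^Tr[f]$ is the preimage of $r$ under $f\times g$, with no scalar factor, and (b) follows. Likewise $r\beta_S=r\cap(S\times Y)$, so composition with $\beta_S$ multiplies entries by $\iv{\im x\subseteq S}$. M\"obius inversion gives (c).
\end{proof}

\section{Block extensions}

\begin{definition}
A fully faithful linear monoidal functor $J\colon\cD_0\to\cD$ between pseudo-tensor categories is a \emph{block extension} if the identity functor of $\cD$ has an idempotent endomorphism $\pi$ such that the essential image of $J$ consists of the objects $A$ with $\pi_A=\id_A$.
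\end{definition}

Let $\cD_1$ be the full subcategory of objects with $\pi_A=0$. Then $\cD\simeq\cD_0\times\cD_1$ as linear categories. Part (a) of the next theorem rests on Coulembier's observation \cite{Cou23} that morphisms to the unit detect the local envelope through which a functor factors.

\begin{theorem}\label{t:blocks}
Let $J\colon\cD_0\to\cD$ be a block extension.
\begin{enumerate}
\item[(a)] For a realization $\Phi$ of $\cD$, the subcategories $\cK(\Phi)$ and $\cK(\Phi J)$ determine each other.
\item[(b)] Let $Q\colon\cD\to\cW$ be an abelianization. Then $\cW\simeq\cW_0\times\cW_1$, where $\cW_i$ consists of the subquotients of objects coming from $\cD_i$. Moreover, $\cW_0$ is a tensor subcategory and $QJ\colon\cD_0\to\cW_0$ is an abelianization.
\item[(c)] In (b), $Q$ is faithful, or full, if and only if $QJ$ is. The category $\cW$ is semisimple, or has enough projectives, if and only if the same holds for $\cW_0$.
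\item[(d)] If $J$ has a linear monoidal left inverse, then (b) is a bijection between the abelianizations of $\cD$ and those of $\cD_0$. In particular, $\cD$ has an abelian envelope if and only if $\cD_0$ has one.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We have $\Ab(\cD)\simeq\Ab(\cD_0)\times\Ab(\cD_1)$ and $\cK(\Phi J)=\cK(\Phi)\cap\Ab(\cD_0)$. So it suffices to find, for each $A\in\Ab(\cD)$, an object $A_0\in\Ab(\cD_0)$ such that every realization kills either both of them or neither.

Write $A$ as the image of $\ker g\to\coker f$ for $X\xrightarrow{f}Y\xrightarrow{g}Z$, and put
\[
 h:=(f^\vee\ot\id,\ \id\ot g)\colon\ Y^\vee\ot Y\longrightarrow(X^\vee\ot Y)\oplus(Y^\vee\ot Z).
\]
Let $A_0$ be the image of $\ker h$ under the evaluation $Y^\vee\ot Y\to\one$, formed in $\Ab(\cD)$. It is a subobject of $\one$, so it lies in $\Ab(\cD_0)$. Tensor products and duality are exact in the target of $\Phi$, hence
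\[
 \ker\Phi(h)=(\coker\Phi f)^\vee\ot\ker\Phi g .
\]
The restriction of the evaluation to this object is the mate of the canonical map $\ker\Phi g\to\coker\Phi f$. Therefore $\hat\Phi(A_0)=0$ if and only if $\hat\Phi(A)=0$.

(b) A Serre subcategory of a product is a product of Serre subcategories. This gives the decomposition, with $\cW_0=\Ab(\cD_0)/\cK(QJ)$. The subquotients of objects of $QJ(\cD_0)$ are closed under tensor products and duals.

(c) By rigidity, faithfulness and fullness can be tested on morphisms to $\one$. For $A\in\cD_1$, both $\cD(A,\one)$ and $\cW(QA,\one)$ vanish, which gives the first assertion. For the second, an object of $\cW$ is projective if and only if both of its components are, and an epimorphism onto $\one$ remains one on the component in $\cW_0$.

(d) The map is injective by (a). If $\iota$ is a left inverse of $J$ and $\Psi$ is an abelianization of $\cD_0$, then the abelianization through which $\Psi\iota$ factors is a preimage of $\Psi$. The last assertion follows from (c) and Proposition~\ref{p:abelianization}(c).
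\end{proof}

\section{Group-theoretical subcategories}

Let $\cA$, $\delta$ and $\cT$ be as in Section~\ref{ss:knop}. As in \cite[\S3]{FM26}, products in $\cA$ are strict, and every object is a product of members of a fixed set $\cG$ of atoms. We assume that distinct words in $\cG$ are distinct objects. This can be arranged by passing to the equivalent category whose objects are the words, and replacing subcategories of relations by their preimages. Their linearizations do not change up to monoidal equivalence.

\begin{definition}[{\cite[Definition~3.1]{FM26}}]\label{d:gt}
A subcategory $\cC\subseteq\Rel(\cA)$ containing all objects is \emph{group-theoretical} if
\begin{enumerate}
\item it contains the diagonal of every atom $X$, as a relation from $X\times X$ to $\one$;
\item it is closed under transposition;
\item it is closed under products of relations;
\item it is closed under subrelations;
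\item it contains the graphs of all automorphisms of atoms.
\end{enumerate}
We write $\cC_\delta$ for the additive and idempotent completion of the linear span of $\cC$ in $\cT$, and $\iota\colon\cC_\delta\to\cT$ for the inclusion.
\end{definition}

Condition (5) plays no role in our proofs. The results of this section hold for all subcategories satisfying (1)--(4).

\subsection{Classification}

Recall that $\Pi(Z)$ has generators $s_x$, for $x\in\cA(Z,X)$ and $X\in\cG$, and relations $s_x^2=1$. It is a presheaf by $f^*s_x=s_{xf}$. A morphism $x=(x_1,\dots,x_n)$ from $Z$ to a product of $n$ atoms is a word of length $n$ in the generators, and we put $s_x:=s_{x_1}\cdots s_{x_n}$. A \emph{quotient} of $\Pi$ is an objectwise quotient by a presheaf of normal subgroups. For a separated quotient $\Gamma$, let
\[
 \cC_\Gamma:=\{\,r=(f,g)\mid s_f=s_g\text{ in }\Gamma(r)\,\}.
\]

\begin{theorem}\label{t:classification}
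The assignment $\Gamma\mapsto\cC_\Gamma$ is a bijection from the separated quotients of $\Pi$ to the subcategories satisfying \textup{(1)--(4)}. Condition \textup{(5)} holds if and only if $s_{\sigma x}=s_x$ in $\Gamma$ for all automorphisms $\sigma$ of atoms.
\end{theorem}

\begin{proof}
Let $\Gamma$ be separated, and let $x,y$ be morphisms with source $Z$. Since $Z\to\im(x,y)$ is surjective,
\begin{equation}\label{e:words}
 s_x=s_y\text{ in }\Gamma(Z)\quad\Longleftrightarrow\quad\im(x,y)\in\cC_\Gamma .
\end{equation}
Applied to the outer legs of $r\times_Ys$, this shows that $\cC_\Gamma$ is closed under composition. Conditions (1)--(4) are immediate. By \eqref{e:words}, $\cC_\Gamma$ determines $\Gamma$.

Conversely, let $\cC$ satisfy (1)--(4). On the free monoid $\bigsqcup_X\cA(Z,X)$, write $x\approx y$ if $\im(x,y)\in\cC$. We use (4) in each of the following steps. The relation $\approx$ is reflexive because $\im(x,x)$ lies in an identity relation. It is symmetric by (2), and transitive because $\im(x,z)\subseteq\im(y,z)\circ\im(x,y)$. It respects concatenation by (3), since
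\[
 \im\bigl((x,x'),(y,y')\bigr)\subseteq\im(x,y)\times\im(x',y').
\]
By (1), the square of each letter is equivalent to the empty word. So the quotient monoid $\Gamma(Z)$ is a quotient of $\Pi(Z)$. For $f\colon Z'\to Z$ we have $\im(xf,yf)\subseteq\im(x,y)$, with equality if $f$ is surjective. Hence $\Gamma$ is a separated presheaf, and $\cC=\cC_\Gamma$ by construction. Finally, the graph of $\sigma\in\Aut(X)$ lies in $\cC_\Gamma$ if and only if $s_\sigma=s_{\id}$ in $\Gamma(X)$.
\end{proof}

\subsection{Graded Knop categories}

Let $\Gamma$ be any separated presheaf of groups on $\cA$. We consider \emph{pairs} $(X,\gamma)$ with $X\in\cA$ and $\gamma\in\Gamma(X)$. A relation $(f,g)$ from $(X,\gamma)$ to $(Y,\eta)$ is \emph{homogeneous} if $f^*\gamma=g^*\eta$. Homogeneous relations are closed under subrelations and transposition and, since $\Gamma$ is separated, under composition. By Lemma~\ref{l:entries}(a), their span consists of those $\vfi$ for which
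\begin{equation}\label{e:homogeneous}
 \vfi(x,y)=0\quad\text{unless}\quad x^*\gamma=y^*\eta .
\end{equation}

\begin{definition}
The category $\cT[\Gamma]$ is the additive and idempotent completion of the category of pairs, with the morphisms of $\cT$ that satisfy \eqref{e:homogeneous}. Its tensor product is
\[
 (X,\gamma)\ot(Y,\eta):=(X\times Y,\ \mathrm{pr}_1^*\gamma\cdot\mathrm{pr}_2^*\eta).
\]
\end{definition}

The diagonal makes $(X,\gamma^{-1})$ a left and right dual of $(X,\gamma)$, so $\cT[\Gamma]$ is a pseudo-tensor category. We have linear monoidal functors
\[
 \iota\colon\cT[\Gamma]\to\cT,\quad(X,\gamma)\mapsto[X],\qquad\qquad J\colon\cT\to\cT[\Gamma],\quad[X]\mapsto(X,1),
\]
with $\iota J=\id$.

\begin{proposition}\label{p:graded}
If $\Gamma$ is a separated quotient of $\Pi$ and $\cC=\cC_\Gamma$, then $[X]\mapsto(X,s_{\id_X})$ defines a monoidal equivalence $\cC_\delta\to\cT[\Gamma]$ compatible with $\iota$.
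\end{proposition}

\begin{proof}
The functor is monoidal, and it is fully faithful because $f^*s_{\id}=s_f$. Given a pair $(Z,\gamma)$, write $\gamma=s_x$, and let $z_1,\dots,z_n$ be the projections of $Z$ onto its atoms. Then
\[
 i:=(x,z_1,z_1,\dots,z_n,z_n)\colon Z\to Y
\]
is injective and $s_i=\gamma$. So $[i]$ and $[i]^T$ exhibit $(Z,\gamma)$ as a summand of $(Y,s_{\id_Y})$.
\end{proof}

Under this equivalence, $J$ becomes the section constructed in the proof of \cite[Theorem~3.28]{FM26}.

\begin{proposition}\label{p:block}
The functor $J\colon\cT\to\cT[\Gamma]$ is a block extension.
\end{proposition}

\begin{proof}
It is fully faithful by definition. For a pair $(X,\gamma)$, let $P$ be the set of subobjects of $X$ on which $\gamma$ restricts to $1$, and put $\pi_{(X,\gamma)}:=\chi_P$. By Lemma~\ref{l:entries}(c), this is an idempotent with entries
\begin{equation}\label{e:pi}
 \pi_{(X,\gamma)}(x,y)=\iv{x=y\text{ and }x^*\gamma=1}.
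\end{equation}
For $\vfi\colon(X,\gamma)\to(Y,\eta)$, the entries of $\vfi\pi$ and $\pi\vfi$ are $\iv{x^*\gamma=1}\vfi(x,y)$ and $\iv{y^*\eta=1}\vfi(x,y)$. These agree by \eqref{e:homogeneous}. So $\pi$ is natural, and it extends to sums and summands.

Clearly $\pi$ is the identity on the image of $J$. By \eqref{e:pi}, $\chi_P$ is also a morphism in both directions between $(X,\gamma)$ and $(X,1)$. Hence $\im\pi_{(X,\gamma)}\cong J(\im\chi_P)$. An object with $\pi_A=\id$ is a summand of a sum of such images, and so lies in the essential image of $J$.
\end{proof}

\subsection{The group algebra}

Fix an abelianization $\Psi\colon\cT\to\cV$. It is symmetric by Proposition~\ref{p:abelianization}(b). We use the same symbols for objects and morphisms of $\cT$ and for their images in $\cV$.

For a presheaf of sets $P$ on $\cA$, let $\kk[P]\in\Ind(\cV)$ be the colimit of $(X,p)\mapsto[X]$ over the category of elements of $P$. Thus there are jointly epimorphic maps $j_p\colon[X]\to\kk[P]$, for $p\in P(X)$, which are universal subject to $j_p[f]=j_{f^*p}$. The functor $\kk[-]$ preserves colimits and sends $\cA(-,X)$ to $[X]$.

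The natural map $\kk[P]\ot\kk[P']\to\kk[P\times P']$ is an isomorphism for representable presheaves. Both sides preserve colimits in each variable, so it is always an isomorphism, and $\kk[-]$ is symmetric monoidal. Consequently
\[
 H:=\kk[\Gamma]
\]
is a cocommutative Hopf algebra. Each $j_\gamma$ is a coalgebra map, where $[X]$ has the comultiplication $[\Delta_X]$ given by the diagonal. The product of $j_\gamma$ and $j_\eta$ is $j_{\mathrm{pr}_1^*\gamma\cdot\mathrm{pr}_2^*\eta}$. We write $\Comod_\cV(H)$ for the tensor category of left $H$-comodules in $\cV$, and $\triv\colon\cV\to\Comod_\cV(H)$ for the functor of trivial comodules.

\begin{remark}
If $\Gamma$ corresponds to $\cC$, then $\Gamma$ is the quotient of $\bigsqcup_X\cA(-,X)$ that identifies the two legs of every relation in $\cC$. So $H$ is the quotient of the tensor algebra $\bigoplus_{X\in\cA}[X]$ on $\bigoplus_{X\in\cG}[X]$ by the images of the morphisms $[f]-[g]$, for $(f,g)\in\cC$.
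\end{remark}

\begin{lemma}\label{l:E}
The coactions $(j_\gamma\ot\id)[\Delta_X]\colon[X]\to H\ot[X]$ lift $\Psi\iota$ to a realization
\[
 E\colon\cT[\Gamma]\to\Comod_\cV(H),\qquad\text{with}\quad EJ=\triv\circ\Psi .
\]
\end{lemma}

\begin{proof}
These maps are coactions because $j_\gamma$ is a coalgebra map. They are compatible with tensor products by the formula for the product of $H$, and they are trivial for $\gamma=1$.

A homogeneous relation $(f,g)$ equals $[g][f]^T$. So it remains to check, for $f\colon Z\to X$, that $[f]$ and $[f]^T$ are comodule maps between $E(Z,f^*\gamma)$ and $E(X,\gamma)$. The coaction on $E(Z,f^*\gamma)$ is $(j_\gamma\ot\id)[u]$, where $u=(f,\id)\colon Z\to X\times Z$. The square $\Delta_Xf=(\id\times f)u$ is cartesian, and therefore
\[
 [\Delta_X][f]=(\id\ot[f])[u],\qquad[u][f]^T=(\id\ot[f]^T)[\Delta_X].
\]
Composing with $j_\gamma\ot\id$ gives the two claims.
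\end{proof}

\subsection{Existence of abelian envelopes}

\begin{theorem}\label{t:main}
Let $\Gamma$ be a separated presheaf of groups on $\cA$. For every abelianization $\Psi\colon\cT\to\cV$, the functor $E\colon\cT[\Gamma]\to\Comod_\cV(\kk[\Gamma])$ is an abelianization. The assignment $\Psi\mapsto E$ is a bijection between the abelianizations of $\cT$ and those of $\cT[\Gamma]$. It preserves and reflects faithfulness, fullness and the quotient property, as well as semisimplicity of the target and the existence of enough projectives in it.
\end{theorem}

\begin{proof}
Write $E\cong FQ$, with an abelianization $Q\colon\cT[\Gamma]\to\cW$ and a tensor functor $F$. We show that $F$ is an equivalence.

By Proposition~\ref{p:block} and Theorem~\ref{t:blocks}(b), we have $\cW\simeq\cW_0\times\cW_1$, and $QJ\colon\cT\to\cW_0$ is an abelianization. Since $FQJ\cong\triv\circ\Psi$, we have $\cK(QJ)=\cK(\Psi)$. Proposition~\ref{p:abelianization}(b) then identifies $\cW_0$ with $\cV$ and $F|_{\cW_0}$ with $\triv$.

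\emph{Step 1: an integral on $H$.} For a pair $(X,\gamma)$, let $\lambda_\gamma\colon[X]\to\one$ have the entries $\iv{x^*\gamma=1}$. These depend only on $\im x$ because $\Gamma$ is separated. By \eqref{e:homogeneous}, $\lambda_\gamma$ is a morphism $(X,\gamma)\to\one$ in $\cT[\Gamma]$. Lemma~\ref{l:entries}(b) and \eqref{e:pi} give
\begin{equation}\label{e:lambda}
 \lambda_\gamma[f]=\lambda_{f^*\gamma},\qquad(\lambda_\gamma\ot\id)[\Delta_X]=\pi_{(X,\gamma)}.
\end{equation}
By the first identity, there is a morphism $\lambda\colon H\to\one$ with $\lambda j_\gamma=\lambda_\gamma$ for all $\gamma$. It is an epimorphism, as the pair $(\one,1)$ shows. Give $H$ the regular coaction. The maps $j_\gamma\colon E(X,\gamma)\to H$ are jointly epimorphic comodule maps, and each $\lambda j_\gamma$ is a comodule map by Lemma~\ref{l:E}. Hence $\lambda$ is a comodule map.

\emph{Step 2: $F$ is fully faithful.} By rigidity, it suffices to consider morphisms $A\to\one$. For $A\in\cW_0$ the claim holds because $\triv$ is fully faithful. For $A\in\cW_1$ we must show that every comodule map $v\colon FA\to\one$ is zero.

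For a comodule $M$ with coaction $\rho$, put $\theta_M:=(\lambda\ot\id)\rho$. This is a natural endomorphism of the forgetful functor, and $\theta_\one=\id$. By the second identity in \eqref{e:lambda}, $\theta_{EB}$ is the image of $\pi_B$ for every $B\in\cT[\Gamma]$. Now $FA$ is a subquotient of some $EB$ with $\pi_B=0$, so $\theta_{FA}=0$. Thus $v=\theta_\one v=v\theta_{FA}=0$.

\emph{Step 3: $F$ is essentially surjective.} Let $M$ be a comodule with underlying object $M_0\in\cV$. In Sweedler notation, the map $h\ot m\mapsto hm_{(-1)}\ot m_{(0)}$ is an isomorphism of comodules $H\ot M\to H\ot\triv(M_0)$, whose inverse is obtained by inserting the antipode. Together with $\lambda\ot\id$, it gives epimorphisms of comodules
\begin{equation}\label{e:cover}
 \bigoplus_{(X,\gamma)}E(X,\gamma)\ot\triv(M_0)\longrightarrow H\ot\triv(M_0)\cong H\ot M\longrightarrow M .
\end{equation}
As $M$ has finite length, finitely many summands already cover it. They lie in the essential image of $F$. Repeating the argument for the kernel, we see that $M$ is the cokernel of a morphism between objects in the image of $F$. Since $F$ is full and exact, $M$ lies in its essential image.

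So $E$ is an abelianization, and it corresponds to $\Psi$ under the bijection of Theorem~\ref{t:blocks}(d). By part (c) of that theorem, only the quotient property is left. It passes from $\Psi$ to $E$ by \eqref{e:cover}, and from $E$ to $\Psi$ by taking components in $\cW_0$.
\end{proof}

\begin{corollary}\label{c:main}
Theorem~\ref{i:main} holds.
\end{corollary}

\begin{proof}
Identify $\cC_\delta$ with $\cT[\Gamma]$ by Proposition~\ref{p:graded}. Everything except the semisimplicity statement follows from Theorem~\ref{t:main} and Proposition~\ref{p:abelianization}(c).

If $\cC_\delta$ is semisimple, so is its direct factor $\cT$. If $\cT$ is semisimple, it is its own envelope, so $\cC_\delta$ has a semisimple envelope. Every object of that envelope is a subquotient, hence a summand, of an object of $\cC_\delta$. Thus $\cC_\delta$ is equivalent to its envelope.
\end{proof}

The right adjoint of the forgetful functor on ind-objects sends $\one$ to $H$. So $\kk[\Gamma]$ is the Hopf algebra of \cite[Theorem~3.28]{FM26} whenever that theorem applies. In particular, the Hopf algebras obtained there are all cocommutative.

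\subsection{Existence of the adjoint}

Let $\Gamma$ again be a separated presheaf of groups. For a pair $a=(X,\gamma)$, let $\an a\in\cT[\Gamma]$ be the image of the idempotent $\chi_{\{X\}}$. The idempotents $\chi_{\{S\}}$ decompose $a$ into the objects $\an{(S,\gamma|_S)}$, for $S\subseteq X$.

Let $b=(Y,\eta)$ be a second pair. Call $(x,y)$ \emph{admissible} if $x$ and $y$ are surjective and $x^*\gamma=y^*\eta$. Write $a\sim b$ if an admissible $(x,y)$ exists. This is an equivalence relation, as surjections can be pulled back. By Lemma~\ref{l:entries}(c), the morphisms $\an a\to\an b$ are those whose entries vanish unless $(x,y)$ is admissible. Let $\kappa_{ba}$ be the one whose admissible entries are all $1$. Similarly, $\cT(\iota\an a,\one)$ is spanned by the morphism $\eps_a$ with entries $\iv{x\text{ is surjective}}$.

Let $R(a)$ be the finite set of homogeneous relations from $a$ to $a$ with surjective legs, and put
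\[
 d(a):=\sum_{(e_1,e_2)\in R(a)}\omega(e_1).
\]
A surjection $e\colon X'\to X$ gives a pair $e^*a=(X',e^*\gamma)$ and a morphism $\bar e:=\chi_{\{X\}}[e]\chi_{\{X'\}}$ from $\an{e^*a}$ to $\an a$. We call a morphism $\vfi$ with source $\an a$ \emph{constant} if $\vfi\bar e_1=\vfi\bar e_2$ for all $(e_1,e_2)\in R(a)$.

\begin{lemma}\label{l:kappa}
\begin{enumerate}
\item[(a)] The constant morphisms $\an a\to\an b$ are the multiples of $\kappa_{ba}$.
\item[(b)] If $a\sim b$, then $\eps_b\kappa_{ba}=d(b)\eps_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\vfi$ with source $\an a$ and surjective $x'$, Lemma~\ref{l:entries} gives $(\vfi\bar e)(x',y)=\vfi(ex',y)$.

(a) By this formula, $\vfi$ is constant if and only if $\vfi(x_1,y)=\vfi(x_2,y)$ whenever both arguments are admissible. Any two admissible arguments can be precomposed with surjections so that their second components agree, and this does not change the entries.

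(b) Write $\eps_b\kappa_{ba}=c(a)\eps_a$. The formula shows that $\kappa_{ba}\bar e=\kappa_{b,e^*a}$ and $\eps_a\bar e=\eps_{e^*a}$. Thus $c(e^*a)=c(a)$, and so $c(a)=c(b)$. Next, $\kappa_{bb}=\sum_{r\in R(b)}m(r)$ and $\eps_b\kappa_{bb}=[Y\to\one]\kappa_{bb}$. For a relation $s$ with first leg $f$, the entry of $[Y\to\one]s$ at $\id_Y$ is $\delta(f)$ if $f$ is surjective, and $0$ otherwise. Comparing with \eqref{e:omega} gives $c(b)=d(b)$.
\end{proof}

\begin{theorem}\label{t:adjoint}
The functor $\Ind(\iota)\colon\Ind(\cT[\Gamma])\to\Ind(\cT)$ has a right adjoint if and only if every pair is equivalent to a pair $b$ with $d(b)\ne0$.
\end{theorem}

By the proof of Proposition~\ref{p:graded}, every pair for a quotient of $\Pi$ has the form $(S,s_i)$ for a subobject $i\colon S\to Y$. So this is the criterion in Theorem~\ref{i:adjoint}.

\begin{proof}
Put $M:=\cT(\iota(-),\one)$. If the adjoint exists, its value at $\one$ is an ind-object representing $M$. Conversely, since $\iota$ is a dominant linear monoidal functor between rigid categories, the adjoint exists as soon as $M$ is represented by an ind-object \cite[Lemma~5.7]{FLP26a}.

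Suppose that $M$ is a filtered colimit of representable functors, and let $a$ be a pair. Then $\eps_a=v\vfi$ for some $\vfi\colon\an a\to B$ and $v\in M(B)$. The finitely many equations $\eps_a\bar e_1=\eps_a\bar e_2$ hold at some stage of the colimit, so we may take $\vfi$ to be constant. After adding a summand to $B$, we may assume $B=\bigoplus_i\an{b_i}$. By Lemma~\ref{l:kappa}, the components of $\vfi$ have the form $c_i\kappa_{b_ia}$, and $\eps_a$ is a linear combination of the $d(b_i)\eps_a$ with $b_i\sim a$. So one of these $d(b_i)$ is non-zero.

Conversely, choose a pair $b$ with $d(b)\ne0$ in each equivalence class. For $a\sim b$, the morphism $\kappa_{bb}\kappa_{ba}$ is constant, hence a multiple of $\kappa_{ba}$. Applying $\eps_b$ shows that the factor is $d(b)$. Thus $p_b:=\kappa_{bb}/d(b)$ is an idempotent fixing $\kappa_{ba}$. If $\vfi\colon\an a\to\an b$ satisfies $p_b\vfi=\vfi$, then $\vfi^T=\vfi^Tp_b$ is constant, so $\vfi$ is a multiple of $\kappa_{ba}$. Therefore composition with $\eps_b$ maps the morphisms $\an a\to\im p_b$ bijectively onto $M(\an a)$. For $a\not\sim b$ there are no non-zero such morphisms. Hence $\bigoplus_b\im p_b$ represents $M$.
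\end{proof}

The idempotents $p_b$ extend those of \cite[\S3.3]{FM26} to the situation without rank objects.

\begin{corollary}\label{c:adjoint}
If $\kk$ has characteristic $0$, $\cA$ is Barr-exact, and $\delta$ does not take the value $0$, then $\Ind(\iota)$ has a right adjoint.
\end{corollary}

\begin{proof}
Let $\Gamma^+\supseteq\Gamma$ be the sheafification for the topology whose covers are single surjections. For $\gamma\in\Gamma^+(X)$, there is a surjection $e\colon X'\to X$ with $e^*\gamma\in\Gamma(X')$. Since $[e][e]^T=\delta(e)\id$, the pair $(X,\gamma)$ is a summand of $(X',e^*\gamma)$. So $\cT[\Gamma]\simeq\cT[\Gamma^+]$, and we may assume that $\Gamma$ is a sheaf.

Given $a=(X,\gamma)$, divide $X$ by a maximal homogeneous equivalence relation. Then $\gamma$ descends, and we obtain $b\sim a$ on which the diagonal is the only homogeneous equivalence relation. Let $r\in R(b)$. The relation $r^T\circ r$ is reflexive, symmetric and homogeneous, so its powers stabilize at a homogeneous equivalence relation. Hence $r^T\circ r$ is the diagonal, and so is $r\circ r^T$. Thus $r$ is the graph of an automorphism, and $d(b)=|R(b)|\ne0$.
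\end{proof}

\section{Quantum groups in \texorpdfstring{$\uRep(S_t)$, $\uRep(\GL_t)$ and $\uRep(\Aff_t)$}{Rep(St), Rep(GLt) and Rep(Afft)}}\label{s:linear}

From now on, $\kk$ is algebraically closed of characteristic $0$.

\begin{example}
Let $\cA$ be the skeleton of the opposite of finite sets, with objects $\underline n$. Then the groups $\Gamma(\underline n)$ are the strongly symmetric reflection groups of \cite{RW15}. For partitions with even blocks, $\Gamma(\underline n)=(\mathbb Z/2)^n$, and $\kk[\Gamma]$ is the Hopf algebra $\kk[S_2]^{\ot t}$ of \cite[Proposition~4.10]{FM26}.

For $t=n\in\mathbb N_0$, consider the functor $\uRep(S_n)\to\Rep(S_n)$ that sends $[X]$ to the linear span of $\cA(\underline n,X)$. It is full and essentially surjective with semisimple target, hence an abelianization. In this target, $\kk[\Gamma]$ is the ordinary group algebra of $\Gamma(\underline n)$, and Theorem~\ref{t:main} produces the $S_n$-equivariant $\Gamma(\underline n)$-graded vector spaces. This matches the description of group-theoretical easy quantum groups as semidirect products in \cite{RW15}.
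\end{example}

\begin{corollary}\label{c:linear}
Let $\cA$ be equivalent to the category of finite vector spaces, or of non-empty finite affine spaces, over any finite field. Then, for every group-theoretical $\cC$ and every $\delta$, the category $\cC_\delta$ has the abelian envelope $\Comod_{\cT\ab}(\kk[\Gamma])$, which has enough projectives.
\end{corollary}

\begin{proof}
The category $\cT$ has a global splitting object by \cite[Proposition~6.5]{FM26}, which does not restrict the finite field. So it has an envelope with enough projectives, by \cite[Theorem~3.27]{FM26} applied to $\Rel(\cA)$. Now use Theorem~\ref{i:main}.
\end{proof}

This removes the restriction $q>2$ from \cite[Proposition~6.6]{FM26}. To see that rank objects cannot do so, we restate their definition \cite[Assumption~3.11]{FM26} in terms of $\Gamma$. An object $R$ is a \emph{rank object} for an injection $f\colon Z\to Y$ if
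\begin{enumerate}
\item[(A1)] $s_f=s_g$ for some $g\colon Z\to R$, and
\item[(A2)] whenever $(fe,g')$ is a relation in $\cC(Y,R)$ with $e$ surjective, $e$ is an isomorphism.
\end{enumerate}

\begin{example}\label{ex:f2}
Let $\cA$ have the objects $\FF_2^n$ and linear maps. Put $\Gamma(Z)=\cA(Z,\FF_2)\oplus\FF_2$ and $s_x=(x,1)$. Then $\cC_\Gamma$ consists of the subspaces of $\FF_2^n\times\FF_2^m$, for $n+m$ even, on which $\sum x_i=\sum y_j$. It does not contain the full relation from $\FF_2^2$ to $0$, so it is not one of the exceptional categories of \cite[\S3.5]{FM26}.

Suppose that $\FF_2^m$ is a rank object for the identity of $\FF_2^2$. By (A1), $m$ is even and positive. The hyperplane $x_1+x_2=y_1+\dots+y_m$ then lies in $\cC_\Gamma$, surjects onto $\FF_2^2$, and has dimension $m+1>2$. This contradicts (A2).
\end{example}

\section{Quantum groups from finite \texorpdfstring{$G$}{G}-sets}

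Let $G$ be a finite group, and let $\cA$ be equivalent to the opposite of the category of finite $G$-sets. The atoms are transitive $G$-sets. Surjections in $\cA$ are injective $G$-maps, and subobjects are quotient $G$-sets.

\begin{corollary}\label{c:gsets}
For every group-theoretical $\cC$ and every $\delta$, the category $\cC_\delta$ has the abelian envelope $\Comod_{\cT\ab}(\kk[\Gamma])$, which has enough projectives.
\end{corollary}

\begin{proof}
By Theorem~\ref{i:main}, it suffices to treat $\cT$. A reflexive relation on $Z$ is obtained by gluing two copies of $Z$ along a $G$-subset, so it is a kernel pair in $\cA$. Hence $\cA$ is Barr-exact and Malcev. For such $\cA$, the category $\cT$ has an envelope with enough projectives if the associated measure is quasi-regular \cite[Proposition~3.35 and Theorem~3.27]{FM26}. Quasi-regularity means that some open subgroup $U$ of the associated pro-oligomorphic group has only coset spaces of non-zero measure. If $U$ is the stabilizer attached to an object $X$, the scalars $\omega(Y\to X)$ are the measures of a cofinal family of its coset spaces \cite[\S3.4]{FM26}. As measures are multiplicative, it suffices to find $X$ with $\omega(e)\ne0$ for all surjections $e$ onto $X$.

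For a $G$-set $Z$ and a subgroup $K\le G$, let $\omega_K(Z)$ be the value of $\omega$ on the inclusion $Z\subset Z\sqcup G/K$. Let $n_K(Z)$ be the number of points of $Z$ with stabilizer $K$. A quotient of $Z\sqcup G/K$ in which $Z$ embeds is either $Z\sqcup G/L$ with $L\ge K$, or is $Z$, with the coset $K$ sent to a point whose stabilizer contains $K$. So M\"obius inversion of \eqref{e:omega} gives
\[
 \delta(G/K\to\one)=\sum_{L\ge K}\bigl(\omega_L(Z)+n_L(Z)\bigr).
\]
By descending induction on $K$, the scalar $t_K:=\omega_K(Z)+n_K(Z)$ is independent of $Z$. Choose $X$ so large that, for all $K$, no integer $n\ge n_K(X)$ equals $t_K$. Then $\omega_K(Z)\ne0$ for all $Z\supseteq X$, and the claim follows by adding one orbit at a time.
\end{proof}

Flake and Mader ask whether the objects of minimal length are always rank objects here, once a category generated by a pair of singleton blocks is excluded \cite[Remark~5.2]{FM26}. In the following example all blocks have even size, and there is an injection with no rank object.

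\begin{example}\label{ex:gsets}
Let $G\ne1$, write $\pt$ for the one-point $G$-set, and fix distinct transpositions $\sigma,\tau\in S_3$. For a $G$-map $x$ from an atom $X$ to $Z$ with image $O$, put
\[
 s_x:=\begin{cases}(\tau,O)&\text{if }X\cong\pt,\\(\sigma,O)&\text{otherwise,}\end{cases}\qquad\text{in }S_3\times\FF_2[Z/G].
\]
Let $\Gamma(Z)$ be the subgroup generated by these involutions. This is a separated quotient of $\Pi$, and $\cC=\cC_\Gamma$ is group-theoretical. Because of the second coordinate, every orbit of a relation in $\cC$ receives an even number of letters.

Let $Z=\pt\sqcup G$, with inclusions $u$ of $\pt$ and $v$ of $G$. Then $f=(u,v,u)$ is an injection in $\cA$, and $s_f=(\tau\sigma\tau,G)$. Suppose that $R$ and $g$ satisfy (A1). Since $\tau\sigma\tau\notin\{1,\sigma\}$, some letter of $g$ lands on the fixed point of $Z$. The number of letters landing there is even. Move all of them to the new fixed point of $Z\sqcup\pt$. The resulting word $g'$ still has the value $s_f$, so $f$ and $g'$ make $Z\sqcup\pt$ a relation in $\cC$. This contradicts (A2).

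If $\delta(\pt\to\one)=0$, even the adjoint fails to exist. Indeed, let $b=(Y,\eta)\sim(Z,s_f)$. Then $\eta=(\tau\sigma\tau,O)$ for a free orbit $O$, and as before the set $Y_1$ of fixed points of $Y$ is non-empty. Write $Y=Y_0\sqcup Y_1$. A $G$-map on $Y$ is injective if and only if it is injective on $Y_0$ and on $Y_1$, and $O\subseteq Y_0$. Comparing entries, we obtain factorizations
\[
 \eps_b=\eps_0\ot\eps_1,\qquad\kappa_{bb}=\kappa_0\ot\eps_1^T\eps_1
\]
in $\cT$, where $\eps_1\colon[Y_1]\to\one$. So $\eps_b\kappa_{bb}$ is a multiple of the scalar $\eps_1\eps_1^T$. This scalar is a linear combination of degrees $\delta(S\to\one)$ of non-empty trivial $G$-sets, all of which vanish. Thus $d(b)=0$, and Theorem~\ref{t:adjoint} applies.
\end{example}

\section{Beyond group-theoretical subcategories}

The remaining hypothesis of Theorem~\ref{i:main} cannot be dropped. Brauer categories with a square-zero decoration are a known source of categories with several local envelopes \cite[Theorem~C(4)]{FLP26b}. We show that a category of this kind occurs inside a semisimple Knop category.

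\begin{proposition}\label{p:sharp}
There are $\cA$ and $\delta$ with $\cT$ semisimple, and a subcategory $\cC\subseteq\Rel(\cA)$ satisfying all conditions of Definition~\ref{d:gt} except \textup{(4)}, such that $\cC_\delta$ has no abelian envelope.
\end{proposition}

\begin{proof}
Let $\cA$ be the category of finite representations over $\FF_2$ of the quiver $1\to0\leftarrow2$, with the six indecomposables as atoms. They have no non-trivial automorphisms. Put $\delta(e)=0$ if $\ker e$ is non-zero at the vertex $1$, and $\delta(e)=(-1)^{\dim\ker e}$ otherwise. If $\ker e$ is simple, then $\omega(e)$ is $\delta(e)$ minus the number of sections of $e$. This is never zero, because the simple representation at the vertex $1$ is injective. So $\cT$ is semisimple.

Let $Y=(\FF_2\to\FF_2\leftarrow\FF_2)$ with identity maps. Let $p$ be its surjection onto the simple representation at the vertex $2$, and let $\nu=[p]^T[p]$ be the kernel pair of $p$. Then $\nu^T=\nu$, and $\nu\circ\nu=\nu$ in $\Rel(\cA)$. In $\cT$ we have $\nu^2=0$ and $\operatorname{tr}\nu=0$, because $\delta(p)=0$. Also $\dim[Y]=\delta(Y\to\one)=0$.

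Consider Brauer diagrams whose strands are colored by atoms, where each $Y$-strand may carry one dot. A diagram defines a relation, namely the product of $\nu$ over the dotted strands and of the diagonals over the other strands. Projecting to pairs of endpoints shows that distinct diagrams give distinct relations. These relations form a subcategory $\cC$ satisfying (1), (2), (3) and (5). In $\cC_\delta$, a composite of diagrams is zero if it contains a closed $Y$-loop or a doubly dotted strand. Otherwise it is computed by replacing each loop by its dimension.

For $n\ge2$, let $V=\kk^n$ with the standard bilinear form, choose an isotropic vector $u\ne0$, and put $N=(u,-)u$. This operator is self-adjoint of rank one, and $N^2=0$. For a diagram $D$, let $D^\circ$ be the diagram with its dots removed. Let $V(D)$ be the linear map between tensor powers of $V$ defined by the $Y$-strands of $D$, with $N$ inserted at each dot. Define
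\[
 \Phi_n\colon\cC_\delta\to\cT,\qquad[X]\mapsto[X]\ot_\kk V^{\ot\ell(X)},\qquad D\mapsto D^\circ\ot V(D),
\]
where $\ell(X)$ counts the letters $Y$ in $X$. This respects composition: a closed $Y$-loop kills the first factor, and a doubly dotted strand kills the second. So $\Phi_n$ is a realization. It is faithful, since the undotted diagrams are linearly independent, and so are the tensor products of copies of $\id$ and $N$.

The functor $\Phi_n$ sends the complex $[Y]\xrightarrow{\nu}[Y]\xrightarrow{\nu}[Y]$ to a complex with middle homology $[Y]^{\oplus(n-2)}$. Hence $\cK(\Phi_2)\ne\cK(\Phi_3)$, and $\cC_\delta$ has no abelian envelope by Proposition~\ref{p:abelianization}(c).
\end{proof}

\begin{thebibliography}{CEOP23}

\bibitem[Ade73]{Ade73} M.~Adelman, \emph{Abelian categories over additive ones}, J. Pure Appl. Algebra \textbf{3} (1973), 103--117.

\bibitem[BVK22]{BVK22} L.~Barbieri-Viale and B.~Kahn, \emph{A universal rigid abelian tensor category}, Doc. Math. \textbf{27} (2022); arXiv:2111.11217.

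\bibitem[CO14]{CO14} J.~Comes and V.~Ostrik, \emph{On Deligne's category $\uRep\ab(S_d)$}, Algebra Number Theory \textbf{8} (2014), 473--496.

\bibitem[Cou23]{Cou23} K.~Coulembier, \emph{Homological kernel of monoidal functors}, Selecta Math. \textbf{29} (2023); arXiv:2107.02374.

\bibitem[CEOP23]{CEOP23} K.~Coulembier, P.~Etingof, V.~Ostrik, and B.~Pauwels, \emph{Monoidal abelian envelopes with a quotient property}, J. Reine Angew. Math. \textbf{794} (2023); arXiv:2103.00094.

\bibitem[Del07]{Del07} P.~Deligne, \emph{La cat\'egorie des repr\'esentations du groupe sym\'etrique $S_t$, lorsque $t$ n'est pas un entier naturel}, in: Algebraic groups and homogeneous spaces, Tata Inst. Fund. Res., Mumbai, 2007, 209--273.

\bibitem[EGNO15]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych, and V.~Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. \textbf{205}, Amer. Math. Soc., 2015.

\bibitem[FGH26]{FGH26} J.~Flake, J.~Gruber, and T.~Heidersdorf, \emph{An abelian envelope without the quotient property}, arXiv:2609.17467.

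\bibitem[FHH26]{FHH26} J.~Flake, T.~Heidersdorf, and D.~Hull, \emph{Abelian envelopes for interpolation categories of wreath products from monoidal adjunctions}, arXiv:2606.05789.

\bibitem[FLP26a]{FLP26a} J.~Flake, R.~Laugwitz, and S.~Posur, \emph{Monoidal adjunctions and abelian envelopes}, arXiv:2601.16092.

\bibitem[FLP26b]{FLP26b} J.~Flake, R.~Laugwitz, and S.~Posur, \emph{Restriction functors and abelian envelopes for cobordism categories}, arXiv:2612.30294.

\bibitem[FM26]{FM26} J.~Flake and P.~Mader, \emph{Abelian envelopes and quantum groups in Knop's interpolation categories}, arXiv:2611.33152.

\bibitem[Fre66]{Fre66} P.~Freyd, \emph{Representations in abelian categories}, in: Proceedings of the Conference on Categorical Algebra (La Jolla, 1965), Springer, 1966, 95--120.

\bibitem[GHS26]{GHS26} K.~Ganapathy, N.~Harman, and A.~Snowden, \emph{Deligne's interpolation category in positive characteristic}, arXiv:2612.26935.

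\bibitem[HS22]{HS22} N.~Harman and A.~Snowden, \emph{Oligomorphic groups and tensor categories}, arXiv:2204.04526.

\bibitem[Kno07]{Kno07} F.~Knop, \emph{Tensor envelopes of regular categories}, Adv. Math. \textbf{214} (2007), 571--617.

\bibitem[RW14]{RW14} S.~Raum and M.~Weber, \emph{The combinatorics of an algebraic class of easy quantum groups}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{17} (2014), 1450016.

\bibitem[RW15]{RW15} S.~Raum and M.~Weber, \emph{Easy quantum groups and quantum subgroups of a semi-direct product quantum group}, J. Noncommut. Geom. \textbf{9} (2015); arXiv:1311.7630.

\bibitem[Sno24]{Sno24} A.~Snowden, \emph{Regular categories, oligomorphic monoids, and tensor categories}, arXiv:2403.16267.

\end{thebibliography}

\end{document}
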